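\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{lem*}{Lemma}
\newtheorem*{introA}{Theorem \ref{thmRapoport}}
\newtheorem*{introB}{Corollary \ref{corPurity}}
\newtheorem*{introC}{Theorem \ref{thmGeneral}}
\newtheorem*{introD}{Theorem \ref{thmSelfDual}}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{subsection}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\Xhat}{\widehat X}
\newcommand{\IpC}{\mathcal I_p\mathcal C}
\newcommand{\WnC}{\mathcal W^\eta\mathcal C}
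\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathscr N}
\newcommand{\sa}{\mathfrak a}
\newcommand{\n}{\mathfrak n}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\ihat}{\hat\imath}
\DeclareMathOperator{\mS}{SS}
\newcommand{\emS}{\mS_{\mathrm{ess}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Micro-support and Satake compactifications]{Micro-support of
intersection cohomology and equal-rank Satake compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saper proved the conjecture of Rapoport and Goresky--MacPherson for Satake
compactifications whose real boundary components are all equal-rank. We extend
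this to Satake compactifications whose rational boundary components are
equal-rank, provided the coefficients have regular highest weight on those
simple factors of $G(\RR)$ where the stronger hypothesis fails. The proviso
cannot be omitted. We also settle Saper's conjecture that his calculation of the
micro-support of intersection cohomology needs no hypothesis on the $\QQ$-root
system. The calculation holds in types $D_n$ and $F_4$ over every field with a
real place. It fails in each of the types $D_n$, $E_n$, $F_4$ over totally
imaginary fields of large degree. In type $D_n$, for $n$ large, it fails over
imaginary quadratic fields even with conjugate self-contragredient coefficients.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive $\QQ$-group and let $X=\Gamma\backslash D$ be an
associated arithmetic locally symmetric space. The reductive Borel--Serre
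compactification $\Xhat$ maps onto every Satake compactification $X^*$. Rapoport
\cite{R} and Goresky and MacPherson \cite{GM} conjectured that, when $D$ is
Hermitian and $X^*$ is the Baily--Borel compactification, this map
$\pi\colon\Xhat\to X^*$ preserves middle intersection cohomology. Saper and Stern
treated $\QQ$-rank one \cite[Appendix]{R}, and Goresky, Harder, and MacPherson
\cite{GHM} proved the analogue for weighted cohomology. Saper \cite{S1} proved the
conjecture in full. His theorem applies whenever all \emph{real} boundary
components are equal-rank, a setting that goes back to Borel \cite{B} and Zucker
\cite{Z}.

That hypothesis restricts boundary components which need not occur in $X^*$. We
weaken it as follows.

\begin{introA}
Let $X^*$ be a Satake compactification all of whose strata are equal-rank, and let
$E$ be an irreducible algebraic $G$-module. Suppose that for each noncompact
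simple factor $H$ of $G(\RR)$, either the real boundary components belonging to
$H$ are all equal-rank or the highest weight of $E$ is regular for $H$. Then
\[
\pi_*\IpC(\Xhat;\EE)\cong\IpC(X^*;\EE)\cong\pi_*\WnC(\Xhat;\EE)
\]
for either middle perversity $p$ and either middle weight profile $\eta$.
\end{introA}

Theorems 27.1 and 27.2 of \cite{S1} are the case where the first alternative
holds for every $H$. When $E$ has regular highest weight, no condition on the
irrational boundary components remains. In \S\ref{ssectExample} we give an $X^*$
to which the theorem applies for regular $E$ and for which the conclusion is false
for $E=\CC$.

The central step in \cite{S1} is the calculation of the micro-support of
$\IpC(E)$. It is made there when the $\QQ$-root system has no component of type
$D_n$, $E_n$, or $F_4$, and it is conjectured to hold in general. The same
restriction limits the recent theorem \cite{S3} that the intersection cohomology
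and the weighted cohomology of $\Xhat$ agree. Most of this paper concerns that
conjecture, whose truth turns out to depend on the field of definition.

There are three parts: I.~Micro-support Calculations; II.~Counterexamples;
III.~Satake Compactifications. We outline each in turn.

\subsection{Micro-support calculations}\label{ssectIntroPurity}
(\S\S\ref{sectOrthant}--\ref{sectSplittingProof})\ \
Up to isogeny, an almost $\QQ$-simple factor of $G$ is $\Res_{F/\QQ}G'$ with $G'$
absolutely almost simple over a number field $F$. Consider the hypothesis
\begin{equation}\label{eqnH}
\parbox{.8\linewidth}{no factor has $\QQ$-root system of type $E_n$, and $F$ has a
real place for each factor with $\QQ$-root system of type $D_n$ ($n\ge4$) or $F_4$.}
\end{equation}
It holds, for example, for split even orthogonal groups and split $F_4$ over
$\QQ$. Theorem~\ref{thmPurity} determines $\mS(\IpC(E))$ under \eqref{eqnH} and
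has the following consequence.

\begin{introB}
Assume \eqref{eqnH}. If $E|_{{}^0G}$ is conjugate self-contragredient, then
$\emS(\IpC(E))=\{E\}$, in degree $0$.
\end{introB}

The isomorphism of \cite{S3} therefore extends to these groups
(Corollary~\ref{corWeighted}).

The argument of \cite[\S\S19--20]{S1} finds at most two distinguished simple roots
and inducts on the others. We keep the induction but allow any number of
distinguished roots. Two integers $a$ and $b$ measure what this costs, and the
required vanishing holds when $a+b\le2$. Real places supply real roots, and real
roots keep $a$ and $b$ small.

\subsection{Counterexamples}
(\S\S\ref{sectMonomial}--\ref{sectSelfDual})\ \
The real place in \eqref{eqnH} is needed.

\begin{introC}
Let $G=\Res_{F/\QQ}G'$, where $G'$ is split and simply connected of type $D_n$
\textup($n\ge4$\textup), $E_6$, $E_7$, $E_8$, or $F_4$, and $F$ is totally
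imaginary of degree at least $12$. Then the conclusion of
Theorem~\ref{thmPurity} fails for some $E$.
\end{introC}

So the list of root systems in \cite[Theorem 17.1]{S1} is exactly the list for
which that theorem holds over all fields. The weaker statement of
Corollary~\ref{corPurity} is the one used in applications. It also fails.

\begin{introD}
Let $F$ be imaginary quadratic and let $G=\Res_{F/\QQ}\SO_{2n}$, with $\SO_{2n}$
split and $n$ sufficiently large. For a middle perversity $p$ there is a conjugate
self-contragredient irreducible $G$-module $E$ with $\emS(\IpC(E))\ne\{E\}$.
\end{introD}

\subsection{Satake compactifications}
(\S\S\ref{sectBasic}--\ref{sectRapoport})\ \
The proof of Theorem~\ref{thmRapoport} follows \cite[\S\S26--27]{S1} and is short.
Irrational boundary components enter that proof through one estimate on degrees in
Lie algebra cohomology. We split the estimate over the simple factors of $G(\RR)$
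and prove it on a regular factor by counting real roots.

\subsection{Remaining questions}
We do not determine the micro-support in type $E_n$ over fields with a real place.
We disprove the statement of Corollary~\ref{corPurity} only in type $D_n$ with $n$
large. We do not decide whether the global intersection cohomology and weighted
cohomology differ in that example.

\subsection{Notation}
We use the notation of \cite{S1}, and we cite that paper with the numbering used
in \cite{S3}, where the introduction is \S0. For a parabolic $\QQ$-subgroup $P$ we
have the Levi quotient $L_P$, the group $M_P={}^0L_P$, the Lie algebras $\n_P$ and
$\sa_P$, and the simple roots $\D_P$ of $\sa_P$ in $\n_P$. We identify a parabolic
$\QQ$-subgroup $Q\ge P$ with the subset $\D_P^Q\subset\D_P$. The support
$\supp\al\subset\D_P$ of a root $\al$ of $\sa_P$ in $\n_P$ is the set of simple
roots that occur in it. Inner products are invariant under the Weyl and Galois
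groups, and simple roots are numbered as in \cite{Bou}. The middle perversities are
$m(k)=\lfloor k/2-1\rfloor$ and $n(k)=\lfloor(k-1)/2\rfloor$.

A module $V$ is \emph{conjugate self-contragredient} if $V^*\cong\overline V$. For
an irreducible $L_P$-module $V$ with character $\xi_V$ on $\sa_P$, let $Q_V$
(resp.\ $Q'_V$) be the set of $\al\in\D_P$ with $(\xi_V+\rho,\al)<0$ (resp.\
$\le0$). Then $V$ lies in the \emph{micro-support} $\mS(\M)$ of an
$\mathscr L$-module $\M$ if $V|_{M_P}$ is conjugate self-contragredient and
$H(i_P^*\ihat_Q^!\M)_V\ne0$ for some $Q\in[Q_V,Q'_V]$. It lies in $\emS(\M)$ if
moreover the map from the group for $Q_V$ to the group for $Q'_V$ is nonzero.

\specialsection*{Part I. Micro-support Calculations}

\section{Reduction to an Orthant}\label{sectOrthant}

This section restates results of \cite{S1} in the form we need.

\subsection{The numbers $e_\al$}\label{ssectE}
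Let $E$ be irreducible with highest weight $\lambda$. Fix $P$ and a Kostant
constituent $V=H^{\ell(w)}(\n_P;E)_w$, where $w\in W_P$. Put
$\Lambda=w(\lambda+\rho)$ and $\nu=\Lambda|_{\sa_P}=\xi_V+\rho_P$.

Let $\tau=w_0^P c^*$, where $w_0^P$ is the longest element of the Weyl group of
$L_P$ and $c^*$ is the action of complex conjugation on the based root datum. This
is the involution $\tau'_P$ of \cite[\S8.2]{S1}. It fixes $\sa_P^*$ and permutes the
absolute roots of $\n_P$ that have a given restriction to $\sa_P$. A root fixed by
$\tau$ is called \emph{real}. By \cite[\S8.4]{S1}, $V|_{M_P}$ is conjugate
self-contragredient if and only if
\begin{equation}\label{eqnCSC}
\Lambda+\tau\Lambda=2\nu .
\end{equation}
For a root $\al$ of $\sa_P$ in $\n_P$, sum over the absolute roots above it:
\[
e_\al=\tfrac12\sum_{\g|_{\sa_P}=\al}\sgn(\Lambda,\g).
\]
The roots $\g$ with $(\Lambda,\g)<0$ are those counted by $\ell(w)$. The following
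is essentially \cite[\S17.6]{S1}.

\begin{lem*}
Assume \eqref{eqnCSC}. The sum of $\sgn(\Lambda,\g)$ over a $\tau$-orbit above
$\al$ is zero or has the sign of $(\nu,\al)$. Hence $e_\al$ is zero or has the sign
of $(\nu,\al)$, and $|e_\al|\ge\frac12$ if a real root lies above $\al$. All
$e_\al$ vanish if and only if $w$ is fundamental.
\end{lem*}

\begin{proof}
We have $(\Lambda,\g)+(\Lambda,\tau\g)=2(\nu,\al)$, and neither term is zero. This
gives the first two assertions. It also shows that all $e_\al$ vanish exactly when
$\tau$ reverses the sign of $(\Lambda,\g)$ for every root $\g$ of $\n_P$. That is
one of the equivalent definitions of a fundamental element
\cite[\S\S8.7--8.8]{S1}.
\end{proof}

\subsection{The sheaf $\K$}\label{ssectK}
Write $\D=\D_P$. The orthant $C=[0,\infty)^\D$ has a stratum $C_I$ for each
$I\subset\D$, on which $x_\al>0$ exactly for $\al\in I$. For complementary subsets
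$I$ and $J=\D\setminus I$ put
\[
h(I)=\sum_{\supp\al\subset I}e_\al,\qquad f(J)=h(\D)-h(I),\qquad
c(I)=\tfrac12|J|+f(J).
\]
If $R\ge P$ corresponds to $I$, then $f(J)=\frac12\dim\n_R-\ell(w_R)$. So the
perversity $p_w$ of \cite[\S5.5]{S1} is
\[
p_w(I)=\lfloor c(I)-\delta\rfloor,\qquad
\delta=1\text{ for }p=m,\qquad\delta=\tfrac12\text{ for }p=n.
\]
Let $\K$ be the intersection complex on $C$ with this perversity. It is the unique
constructible extension of the constant sheaf $\CC$ on $C_\D$ whose stalks $\K_I$
and costalks $\K_I^!$ satisfy, for $I\ne\D$,
\begin{equation}\label{eqnIC}
H^k(\K_I)=0\ \text{ for }k>p_w(I),\qquad
H^k(\K_I^!)=0\ \text{ for }k<p_w(I)+2;
\end{equation}
see \cite[\S2.1]{BBD}. Let $F_Q(\K)$ be the cohomology of $C$ with coefficients in
$\K$ and supports in the closure of $C_Q$. By \cite[Proposition 17.4]{S1}, every
constituent of $H(i_P^*\ihat_Q^!\IpC(E))$ is a Kostant constituent, and
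\begin{equation}\label{eqnReduction}
H(i_P^*\ihat_Q^!\IpC(E))_V\cong V[-\ell(w)]\otimes F_Q(\K).
\end{equation}

\subsection{Supports}\label{ssectSupports}
For disjoint $I,B\subset\D$, let $\K(I;B)$ be the derived sections of $\K$ over the
open set $\{x_\al>0\text{ for }\al\in I\}$, with supports in
$Z_B=\{x_\beta=0\text{ for }\beta\in B\}$. Then
\[
\K(I;\emptyset)=\K_I,\qquad \K(I;\D\setminus I)=\K_I^!,\qquad
H(\K(\emptyset;\D\setminus Q))=F_Q(\K).
\]
For $\al\notin I\cup B$ there is a distinguished triangle
\begin{equation}\label{eqnTriangle}
\K(I;B\cup\{\al\})\longrightarrow\K(I;B)\longrightarrow\K(I\cup\{\al\};B)
\xrightarrow{+1}.
\end{equation}
Iterating it, we find for disjoint $I$, $B$, $Y$ that
\begin{enumerate}
\item $\K(I;B\cup Y)$ is an iterated extension of the $\K(I\cup Y';B)[-|Y'|]$, for
$Y'\subset Y$;
\item $\K(I;B)$ is an iterated extension of the
$\K(I\cup Y';B\cup(Y\setminus Y'))$, for $Y'\subset Y$.
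\end{enumerate}

\section{A Vanishing Criterion}\label{sectCriterion}

\begin{defn}\label{defSplitting}
Let $Q\subset\D$. A \emph{splitting} is a pair of subsets $A\subset Q$ and
$B\subset\D\setminus Q$ with the following properties.
\begin{enumerate}
\item If $\supp\al$ meets $B$ but not $A$, then $e_\al\ge0$. If it meets $A$ but
not $B$, then $e_\al\le0$.
\item Either $A$ and $B$ are both nonempty, or $A\cup B$ is a single element lying
in the support of some $\al$ with $e_\al\ne0$.
\item $a+b\le2$, where
\[
a=\max_{A'\subset A}\bigl(|A'|+2h(A')\bigr),\qquad
b=\max_{B'\subset B}\bigl(|B'|-2h(B')\bigr).
\]
\end{enumerate}
\end{defn}

Condition (i) gives $a\le|A|$ and $b\le|B|$. So (iii) is automatic when
$|A|+|B|\le2$, which is the situation of \cite[Theorem 17.9]{S1}.

\begin{prop}\label{propCriterion}
If a splitting exists, then $F_Q(\K)=0$.
\end{prop}

\begin{proof}
Let $T=\D\setminus(A\cup B)$. Since $\D\setminus Q=B\cup(T\setminus Q)$, it
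suffices by \S\ref{ssectSupports}(i) to prove that $\K(I;B)=0$ for all
$I\subset T$. We use descending induction on $I$.

First suppose that $I=T$ and that $A$ or $B$ is empty. Then $C_T$ has codimension
one. Near $C_T$, the complex $\K$ is the constant sheaf if $p_w(T)\ge0$, and it is
the extension by zero otherwise. If $A=\emptyset$, then $f(B)\ge\frac12$ by (i) and
(ii), so $p_w(T)\ge0$ and $\K(T;B)=\K_T^!=0$. If $B=\emptyset$, then
$f(A)\le-\frac12$, so $p_w(T)<0$ and $\K(T;\emptyset)=\K_T=0$.

In all other cases $I\cup A$ and $I\cup B$ are proper subsets of $\D$, so
\eqref{eqnIC} applies to their subsets. By (i), for $A'\subset A$ and
$B'\subset B$,
\[
h(I\cup B')-h(I)\ge h(B'),\qquad h(I\cup A')-h(I)\le h(A').
\]
The complex $\K(I;B)$ is an iterated extension of the $\K_{I\cup B'}[-|B'|]$. Each
of these has cohomology only in degrees at most
\[
c(I\cup B')-\delta+|B'|\le c(I)-\delta+\tfrac12|B'|-h(B')\le c(I)-\delta+\tfrac b2 .
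\]

On the other hand, the inductive hypothesis and \S\ref{ssectSupports}(i) give
$\K(I;B)\cong\K(I;B\cup(T\setminus I))$. By \S\ref{ssectSupports}(ii) with $Y=A$,
the latter is an iterated extension of the costalks $\K^!_{I\cup A'}$. The values of
$c$ are half-integers, so $p_w+2\ge c-\delta+\frac32$. These costalks therefore have
cohomology only in degrees at least
\[
c(I\cup A')-\delta+\tfrac32\ge c(I)-\delta+\tfrac32-\tfrac12|A'|-h(A')
\ge c(I)-\delta+\tfrac{3-a}2 .
\]
The two ranges are disjoint because $a+b<3$. Hence $\K(I;B)=0$.
\end{proof}

\section{Micro-support of Intersection Cohomology}\label{sectPurity}

\begin{thm}\label{thmPurity}
Assume \eqref{eqnH}. Let $E$ be irreducible and let $p$ be a middle perversity. An
irreducible $L_P$-module $V$ lies in $\mS(\IpC(E))$ if and only if
\begin{enumerate}
\item $V=H^{\ell(w)}(\n_P;E)_w$ with $w$ fundamental,
\item $V|_{M_P}$ is conjugate self-contragredient, and
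\item for all $\al\in\D_P$, we have $(\xi_V+\rho,\al)\ge0$ if $p=m$, and
$(\xi_V+\rho,\al)\le0$ if $p=n$.
\end{enumerate}
For such $V$ and for $Q\in[Q_V,Q'_V]$,
\[
H(i_P^*\ihat_Q^!\IpC(E))_V=
\begin{cases}
V[-\frac12\dim\n_P-|\D_P|]&\text{if $p=m$ and $Q=P$,}\\
V[-\frac12\dim\n_P]&\text{if $p=n$ and $Q=G$,}\\
0&\text{otherwise.}
\end{cases}
\]
Moreover $V\in\emS(\IpC(E))$ exactly when the inequalities in \textup{(iii)} are
strict.
\end{thm}

\begin{cor}\label{corPurity}
Assume \eqref{eqnH}. If $E|_{{}^0G}$ is conjugate self-contragredient, then
$\emS(\IpC(E))=\{E\}$, in degree $0$.
\end{cor}

\begin{proof}
For such $E$ and fundamental $w$ we have $(\xi_V+\rho)|_{\sa_P^G}=0$ by
\cite[Proposition 8.9]{S1}. Strict inequalities in (iii) then force $P=G$.
\end{proof}

\begin{cor}\label{corWeighted}
Under the same hypotheses, $I_pH(\Xhat;\EE)\cong W^\eta H(\Xhat;\EE)$, where $\eta$
is the middle weight profile corresponding to $p$.
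\end{cor}

\begin{proof}
This isomorphism is proved in \cite{S3} when types $D$, $E$, and $F$ are absent. As
the introduction to that paper notes, the restriction is needed only for the
calculation of \cite[\S17]{S1}. Theorem~\ref{thmPurity} supplies that calculation.
\end{proof}

The theorem rests on the next lemma, which is proved in
\S\ref{sectSplittingProof}.

\begin{lem}\label{lemSplitting}
Assume \eqref{eqnH} and \eqref{eqnCSC}, and let $Q\in[Q_V,Q'_V]$. If some $e_\al$
is nonzero, then a splitting exists.
\end{lem}

\subsection{Proof of Theorem \ref{thmPurity}}
Let $V$ be a Kostant constituent satisfying \eqref{eqnCSC}, and let
$Q\in[Q_V,Q'_V]$. If $w$ is not fundamental, then $F_Q(\K)=0$ by
\S\ref{ssectE}, Lemma~\ref{lemSplitting}, and Proposition~\ref{propCriterion}.

If $w$ is fundamental, then all $e_\al$ vanish. Hence $\ell(w)=\frac12\dim\n_P$ and
$p_w(I)=\lfloor\frac12|J|-\delta\rfloor$. For $p=n$ the constant sheaf on $C$
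satisfies \eqref{eqnIC}. So $F_Q(\K)$ is $\CC$ for $Q=\D$ and is zero otherwise. For
$p=m$ the extension by zero from $C_\D$ satisfies \eqref{eqnIC}, since its costalks
are $\CC[-|J|]$. So $F_Q(\K)$ is $\CC[-|\D|]$ for $Q=\emptyset$ and is zero
otherwise.

Now apply \eqref{eqnReduction}. Only one $Q$ contributes, so $V$ is essential
exactly when $Q_V=Q'_V$.\qed

\section{Proof of Lemma \ref{lemSplitting}}\label{sectSplittingProof}

\subsection{Reductions}
Perturb $\nu$ within $\sa_P^*$ so that it is generic, so that no nonzero
$(\nu,\al)$ changes sign, and so that $Q=\{\al\in\D\mid(\nu,\al)<0\}$. It remains
true that each nonzero $e_\al$ has the sign of $(\nu,\al)$.

Let $\Theta$ be the set of simple $\QQ$-roots of $L_P$, and identify $\D$ with the
set of the remaining simple $\QQ$-roots. Let $S\subset\D$ be the union of the
supports of those $\al$ with $e_\al\ne0$. In the subsystem with base
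$\Theta\cup S$, choose an irreducible component $\Psi$ whose base meets $S$, say in
$S_0$. We look for $A,B\subset S_0$, not both empty, such that every positive root
$\g\in\Psi$ satisfies
\begin{equation}\label{eqnSigns}
\begin{aligned}
(\nu,\g)>0&\quad\text{if $\g$ involves $B$ but not $A$},\\
(\nu,\g)<0&\quad\text{if $\g$ involves $A$ but not $B$}.
\end{aligned}
\end{equation}

This gives $A\subset Q$ and $B\cap Q=\emptyset$. If $e_\al\ne0$ and $\supp\al$ meets
$S_0$, then $\al$ is the restriction of a root of $\Psi$. So \eqref{eqnSigns} gives
Definition~\ref{defSplitting}(i). If one of $A$, $B$ is empty, we may shrink the
other to a single element without losing \eqref{eqnSigns}. Then (ii) holds because
$S_0\subset S$, and (iii) is automatic. If both are nonempty, only (iii) remains to
be checked.

The problem is unchanged if we negate $\nu$ and all $e_\al$, replace $Q$ by its
complement, and interchange $A$ and $B$. So we may change the sign of $\nu$ at will.

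\subsection{Classical types}
Use the standard coordinates $\e_1,\dots,\e_r$ for $\Psi$, so that
$\al_k=\e_k-\e_{k+1}$ for $k<r$. In type $D_r$ we may assume that
$\al_r\in\Theta$ implies $\al_{r-1}\in\Theta$. The roots $\al_k\notin\Theta$ with
$k<r$ cut $\{1,\dots,r\}$ into intervals, which we call blocks. The coordinates
$\nu_k$ of $\nu$ are constant on blocks.

As in \cite[Lemma 19.4]{S1}, we select an extreme coordinate. In type $A$, let
$[i,j]$ be the block on which $\nu_k$ is largest. In the other types, let it be the
block on which $|\nu_k|$ is largest, and arrange that $\nu_i>0$. The block is unique
because $\nu$ is generic. Put $\e=\e_i+\dots+\e_j$. From the list of classical
roots, $(\e,\g)>0$ implies $(\nu,\g)>0$ for all $\g\in\Psi$.

Let $A$ (resp.\ $B$) be the set of simple roots of $\Psi$ on which $\e$ is negative
(resp.\ positive). These sets lie in $S_0$, they are not both empty, and
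\eqref{eqnSigns} holds. We have $|A|\le1$. We also have $|B|\le1$, except in type
$D_r$ with $j=r-1$, where $B=\{\al_{r-1},\al_r\}$.

In that case it suffices to show that $h(B)\ge\frac12$, since then $a,b\le1$. By
\eqref{eqnH}, $\Psi$ lies in the $\QQ$-root system of a factor $\Res_{F/\QQ}G'$ of
type $D$, and $F$ has a real place. The group $G'$ is split over $F$ \cite{T}. So the
absolute roots at the real place form a copy of the $\QQ$-root system on which $c^*$
is trivial. There $\tau=w_0^P$ reverses the block $[i,r-1]$ and fixes $\e_r$. Hence
$\e_i+\e_{r-1}$ is real if $i<r-1$, and $\e_{r-1}+\e_r$ is real if $i=r-1$. Both
have support in $B$, so $h(B)\ge\frac12$ by \S\ref{ssectE}.

\subsection{Types $G_2$ and $F_4$}
The choice $A=S_0\cap Q$, $B=S_0\setminus Q$ always satisfies \eqref{eqnSigns}. For
this choice, $a+b$ is at most the number of $\al\in S_0$ with $h(\{\al\})=0$. This
settles every case with $|S_0|\le2$.

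Let $\Psi$ be of type $F_4$ with $|S_0|\ge3$. It suffices to find $|S_0|-2$ elements
$\al\in S_0$ with $h(\{\al\})\ne0$. In every form of relative type $F_4$, the long
relative roots have multiplicity one over $F$ \cite{T}. Suppose that a long root is
the only $\QQ$-root with its restriction to $\sa_P$. Then the absolute root above it
at a real place is fixed by $\tau$, so it is real. We apply this to the following
roots:
\begin{itemize}
\item to $\al_1$ and $\al_2$, if $S_0$ is the whole base;
\item to $\al_1$, if $S_0$ omits $\al_3$ or $\al_4$;
\item to $\al_2+2\al_3$, which has support $\{\al_3\}$, if $S_0$ omits $\al_2$.
\end{itemize}

There remains $S_0=\{\al_2,\al_3,\al_4\}$. Here we make a different choice. Write
$u_k=(\nu,\al_k)$ and assume $u_3>0$. The positive roots $\sum m_k\al_k$ of $F_4$
have the following properties \cite{Bou}: $m_4\le m_3$ if $m_3>0$; $m_2\le m_3$ if
$m_4=0<m_3$; and $m_3\le m_2+m_4$ if $m_4>0$. These give \eqref{eqnSigns} in each
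row of the table
\[
\begin{array}{ll|cc}
&&A&B\\\hline
u_3+u_4>0,&u_2>0&\emptyset&\{\al_3\}\\
u_3+u_4>0,&u_2<0&\{\al_2\}&\{\al_3\}\\
u_3+u_4<0,&u_2+u_3>0&\{\al_4\}&\{\al_3\}\\
u_3+u_4<0,&u_2+u_3<0&\{\al_4\}&\emptyset
\end{array}
\]
In the second row, the only roots to check are $\al_3$, $\al_3+\al_4$, $\al_2$, and
$\al_1+\al_2$. In all rows $|A|+|B|\le2$, so (iii) holds.\qed

\specialsection*{Part II. Counterexamples}

\section{Monomial Intersection Complexes}\label{sectMonomial}

In our examples $\K$ is the extension by zero of a constant sheaf. The complex $T_J$
below is a graded piece of the Taylor complex of a squarefree monomial ideal; see
\cite{MS}, and see \cite{Y} for the relation between such ideals and sheaves.

Let $\N$ be a family of nonempty subsets of $\D$. Call $J\subset\D$ \emph{free} if
it contains no member of $\N$. Let $T_J$ be the complex with a basis element in
degree $k$ for each $k$-element subfamily of $\N$ with union $J$. Its differential
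is the simplicial coboundary, restricted to subfamilies with union $J$. Write
$p[J]=p_w(\D\setminus J)$.

\begin{lem}\label{lemMonomial}
Suppose that $p[J]\ge0$ for all nonempty free $J$, and that $H^k(T_J)=0$ for all
nonempty $J$ and all $k<p[J]+2$. Then $F_Q(\K)=\CC[-|\D\setminus Q|]$ for every
maximal free set $Q$.
\end{lem}

\begin{proof}
Let $\K'$ be the constant sheaf on $C\setminus\bigcup_{N\in\N}Z_N$, extended by
zero. Its stalk on $C_{\D\setminus J}$ is $\CC$ if $J$ is free and is zero
otherwise. It has the Mayer--Vietoris resolution
\[
\CC_C\longrightarrow\bigoplus_{N}\CC_{Z_N}\longrightarrow
\bigoplus_{\{N,N'\}}\CC_{Z_{N\cup N'}}\longrightarrow\cdots .
\]
The costalk of $\CC_{Z_N}$ on $C_{\D\setminus J}$ is $\CC$ if $N=J$ and is zero
otherwise. So the costalk of $\K'$ there is $T_J$. Thus $\K'$ satisfies
\eqref{eqnIC}, and $\K\cong\K'$.

By \S\ref{ssectSupports}(i), $F_Q(\K)$ is built from the $\K_I[-|I|]$ with
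$I\subset\D\setminus Q$. By the maximality of $Q$, only $I=\D\setminus Q$
contributes.
\end{proof}

\section{Types $D$, $E$, and $F$ over Totally Imaginary Fields}

\begin{thm}\label{thmGeneral}
Let $G=\Res_{F/\QQ}G'$, where $G'$ is split and simply connected of type $D_r$
\textup($r\ge4$\textup), $E_6$, $E_7$, $E_8$, or $F_4$, and $F$ is totally imaginary
of degree at least $12$. Let $p=n$ and let $P$ be a Borel subgroup. There are an
irreducible $G$-module $E$ and an $L_P$-module $V\in\emS(\IpC(E))$ such that
$(\xi_V+\rho,\al)$ takes both signs on $\D_P$. In particular the conclusion of
Theorem~\ref{thmPurity} fails.
\end{thm}

\begin{proof}
A weight of $G$ is a family of weights of $G'$, indexed by the embeddings of $F$.
The involution $\tau$ interchanges conjugate embeddings, and $\sa_P^*$ consists of
the constant families.

Fix a regular integral weight $\nu$ of $G'$. At each place $v$, let $\Lambda$ have
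the two components $\nu+x_v$ and $\nu-x_v$, with $x_v$ integral. Then
\eqref{eqnCSC} holds. The place $v$ contributes $\sgn(\nu,\g)$ to $e_\g$ if
$|(x_v,\g)|<|(\nu,\g)|$, and it contributes $0$ if the opposite inequality holds.
Take $x_v$ large and orthogonal to exactly one positive root $\g$, or to none. Then
$v$ contributes only to $e_\g$, or not at all. Also $\Lambda$ is regular and
integral, so it equals $w(\lambda+\rho)$ for some $\lambda$ and $w$.

We now choose a simple root $\al_*$, positive roots $\beta_1,\dots,\beta_k$ whose
supports intersect in $\{\al_*\}$, and a root $\theta$ with full support. We also
prescribe some values $u_i=(\nu,\al_i)$.
\begin{itemize}
\item Type $D_r$. Take $\al_*=\al_{r-2}$ and $\theta=\e_1+\e_2$. The $\beta_i$ are
$\e_1-\e_r$, $\e_1+\e_r$, and $\e_{r-2}+\e_{r-1}$. Set $u_{r-2}=-5$ and
$u_1=u_{r-1}=u_r=3$.
\item Type $E_r$. Take $\al_*=\al_4$, and let $\theta$ be the highest root. The
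$\beta_i$ are $\al_1+\al_3+\al_4$ and $\al_4+\al_5+\dots+\al_r$. Set $u_4=-10$ and
$u_1=u_r=11$.
\item Type $F_4$. Take $\al_*=\al_2$ and $\theta=\al_1+3\al_2+4\al_3+2\al_4$. The
$\beta_i$ are $\al_1+\al_2$ and $\al_2+2\al_3+2\al_4$. Set $u_2=-10$, $u_1=11$, and
$u_4=6$.
\end{itemize}
Give the other $u_i$ small positive values. Then perturb and rescale $\nu$ to make
it regular and integral. In each case $(\nu,\beta_i)>0>(\nu,\theta)$ and
$Q_V=Q'_V=\{\al_*\}$.

Since $2k\le6$, there are enough places to assign one to each $\beta_i$ and $k$ to
$\theta$. Then $e_{\beta_i}=1$, $e_\theta=-k$, and all other $e_\g$ vanish. Hence
$f(\{\al_*\})=0$, $f(\{\al\})\le-1$ for $\al\ne\al_*$, and $f(J)\le0$ for all $J$.

Let $\N$ consist of the singletons other than $\{\al_*\}$. The only nonempty free
set is $\{\al_*\}$, and $p[\{\al_*\}]=0$. The complex $T_J$ is zero if
$\al_*\in J$, and it is $\CC[-|J|]$ otherwise. In the second case $p[J]\le-1$ for
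$|J|=1$, and $p[J]\le\lfloor(|J|-1)/2\rfloor\le|J|-2$ for $|J|\ge2$. So
Lemma~\ref{lemMonomial} gives $F_{Q_V}(\K)\ne0$, and \eqref{eqnReduction} gives
$V\in\emS(\IpC(E))$.
\end{proof}

\section{Conjugate Self-contragredient Coefficients}\label{sectSelfDual}

\begin{thm}\label{thmSelfDual}
Let $F$ be imaginary quadratic and let $G=\Res_{F/\QQ}\SO_{2n}$, with $\SO_{2n}$
split. Let $p=m$. For all sufficiently large $n$ there are a conjugate
self-contragredient irreducible $G$-module $E$, a parabolic $\QQ$-subgroup $P$ with
$|\D_P|=8$, and an $L_P$-module $V\in\emS(\IpC(E))$.
\end{thm}

The proof occupies the rest of this section.

\subsection{The weight}
The Levi subgroup will be $\GL_{n_1}\times\dots\times\GL_{n_8}$ over $F$, with
$n_7=n_8=1$. Let $y_1,\dots,y_8$ be the coordinates on $\sa_P$. We label the
elements of $\D_P$ by $1,\dots,8$: the root $y_i-y_{i+1}$ has label $i$, and
$y_7+y_8$ has label $8$. Let $u\in\QQ^n$ be constant on the eight blocks, with values
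\[
(u_1,\dots,u_8)=(1,-1,2,-2,-1,3,-4,0).
\]
The simple roots that are negative on $u$ form the set $Q=\{2,4,5,7,8\}$, and the
others are positive on $u$.

We shall construct $z\in\QQ^n$ such that $z'=z+u$ has the following properties.
The numbers $|z_k|$ are distinct and nonzero. The $|z'_k|$ are a permutation of
them. Each $z'_k$ has the same sign as $z_k$. It follows that $z$ and $z'$ are
regular and conjugate under the Weyl group of $D_n$.

Order each block so that $z$ decreases, and let $\bar z$ be $z$ with each block
reversed. After clearing denominators, put $\Lambda=(z',-\bar z)$, with one
component for each embedding of $F$. This weight is regular, integral, and dominant
for $L_P$. So it equals $w(\lambda+\rho)$ with $w\in W_P$, and it defines $E$ and
$V$. Since $z'$ is conjugate to $z$, the module $E$ is conjugate
self-contragredient. The involution $\tau$ interchanges the two components and
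reverses the blocks. Hence $\Lambda+\tau\Lambda$ is a positive multiple of $(u,u)$.
So \eqref{eqnCSC} holds, $Q_V=Q'_V=Q$, and
\[
e_\al=\tfrac12\sum_\g\bigl(\sgn(z',\g)-\sgn(z,\g)\bigr),
\]
where $\g$ runs over the roots of $D_n$ above $\al$.

\subsection{Particles}
Regard a coordinate $k$ in block $i$ as a particle on the positive half-line that
moves from $|z_k|$ to $|z'_k|$. Its \emph{type} is $+i$ or $-i$, according to the
sign of $z_k$. A particle of type $\pm i$ has velocity $\pm u_i$.

A root changes sign between $z$ and $z'$ exactly when two particles pass each other.
Let these lie in blocks $i\le j$. If their types have the same sign, they contribute
$\sgn(u_i-u_j)$ to $e_{y_i-y_j}$. Otherwise they contribute $\sgn(u_i+u_j)$ to
$e_{y_i+y_j}$.

Let $t$ be a type of speed $s$. A \emph{$t$-cycle} consists of one particle of type
$t$ crossing an interval of length $s$, together with $s$ \emph{return particles}.
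Each return particle moves one unit in the opposite direction, so that $s+1$
equally spaced positions are permuted cyclically. For the right-moving types
$t=1,3,6$, the return particles have type $-1$. For the left-moving types
$t=2,4,5,-6,7$, they have type $-2$.

An \emph{overtaking} $(t,t')$ is a $t$-cycle together with a $t'$-cycle on an
interval interior to that of the $t$-cycle. Its particles of types $t$ and $t'$ pass
once. A \emph{swap} is a pair of particles, of types $5$ and $-5$, that exchange the
endpoints of a unit interval.

Place the following clusters on disjoint intervals, with distinct rational starting
positions. The right column records all passings that involve no return particle.
\[
\begin{array}{l|l}
\text{$2$ overtakings $(3,1)$}&e_{y_1-y_3}=-2\\
\text{$1$ overtaking $(4,2)$}&e_{y_2-y_4}=1\\
\text{$3$ overtakings $(6,3)$}&e_{y_3-y_6}=-3\\
\text{$3$ overtakings $(4,5)$}&e_{y_4-y_5}=-3\\
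\text{$22$ overtakings $(-6,4)$}&e_{y_4+y_6}=22\\
\text{one $7$-cycle with three $(-6)$-cycles inside}&e_{y_6+y_7}=-3\\
\text{the particle of type $8$, inside three swaps}&
e_{y_5\pm y_8}=-3,\ \ e_{2y_5}=-9
\end{array}
\]

Within a cluster all return particles have the same type, so they do not pass one
another. Those of type $-1$ contribute to roots $y_1+y_j$; call the total $g_1$.
Those of type $-2$ contribute to roots $y_2+y_j$ with $2\le j\le7$, with total
$g_2<0$. They also contribute to $y_2-y_6$, with total $g_3<0$.

An isolated $1$-cycle raises $g_1$ by one, and an isolated $2$-cycle lowers $g_2$ by
one. Add such cycles until
\[
g_1+g_2+g_3=2 .
\]
This defines $z$ and $n$. Adding a $1$-cycle and a $2$-cycle increases $n$ by $4$.
Adding a $3$-cycle and two $2$-cycles increases $n$ by $7$. Neither operation
disturbs anything above, so all large $n$ occur.

\subsection{The function $h$}
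The sums of the $e_\al$ over roots with a given support are as follows. We
abbreviate $\{1,2\}$ by $12$, and so on. All other sums vanish.
\[
\begin{array}{c|ccccccccc}
\text{support}&12&23&4&345&2345&567&568&678&5678\\\hline
\text{sum}&-2&1&-3&-3&g_3&-3&-3&-3&-9
\end{array}
\]
\[
\begin{array}{c|ccc}
\text{support}&45678&2345678&12345678\\\hline
\text{sum}&22&g_2&g_1
\end{array}
\]
Adding up, we get $h(\D)=-1$. Therefore, with $I=\D\setminus J$,
\begin{equation}\label{eqnPJ}
p[J]=\bigl\lfloor\tfrac12|J|+f(J)-1\bigr\rfloor
=\bigl\lfloor\tfrac12|J|-2-h(I)\bigr\rfloor .
\end{equation}
We also read off
\[
f(\{1\})=-g_2-g_3\ge1,\qquad f(\{2\})=f(\{1,2\})=1,\qquad f(\{3\})=0 .
\]

Put $Y=\{5,7,8\}$ and
\[
\N=\{3,\ 146,\ 246,\ 1457,\ 1458,\ 1478\}.
\]
Then $Q=24578$ is a maximal free set. It remains to verify the two hypotheses of
Lemma~\ref{lemMonomial}.

\subsection{Stalks}
Let $J$ be nonempty and free, so that $3\in I$. If $J\subset\{1,2\}$, then
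$f(J)\ge1$ and $p[J]\ge0$.

Otherwise $J$ meets $\{4,\dots,8\}$. Then only the first table contributes to
$h(I)$, and its only positive entry is $1$. If $4\in I$, or if $I$ contains $6$ and
two elements of $Y$, then $h(I)\le-2$ and $p[J]\ge0$.

In the remaining case $J$ contains $4$, and it contains either $6$ or two elements
of $Y$. Since $J$ is free, $1\notin J$. If $2\notin J$, then $h(I)\le-1$ and
$|J|\ge2$. If $2\in J$, then $6\notin J$, so $|J|\ge4$, and also $h(I)\le0$. In both
cases $p[J]\ge0$ by \eqref{eqnPJ}.

\subsection{Costalks}
Suppose $J$ is the union of $k$ members of $\N$. We show that $p[J]\le k-2$, or else
that $T_J$ is acyclic. For $J=\{3\}$ we have $p[J]=-1$, as required.

Any other such $J$ contains $4$, one of $1$ and $2$, and either $6$ or two elements
of $Y$. Of the supports in the tables, only $23$ can then lie in $I$. So $h(I)$ is
$1$ if $2,3\in I$ and is $0$ otherwise. By \eqref{eqnPJ}, the desired inequality is
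\[
|J|\le2k+1+2h(I).
\]
For $k=1$, either $|J|=3$, or $|J|=4$ and $h(I)=1$. For $k=3$ we have $|J|\le7$,
since four members of $\N$ are needed to cover $\D$. For $k\ge4$ the inequality is
trivial.

For $k=2$ we have $|J|\le5$, unless $J$ is the union of $246$ and a four-element
member $N$ of $\N$. The members of $\N$ contained in such a $J$ are $146$, $246$, and
$N$. So $T_J$ has two basis elements, $\{246,N\}$ and $\{146,246,N\}$. The
differential sends the first to plus or minus the second, and $T_J$ is acyclic.

\subsection{Conclusion}
Lemma~\ref{lemMonomial} now gives $F_Q(\K)=\CC[-3]$. Since
$\ell(w)=\frac12\dim\n_P-h(\D)$, equation \eqref{eqnReduction} becomes
\[
H(i_P^*\ihat_Q^!\IpC(E))_V\cong V[-\tfrac12\dim\n_P-4].
\]
As $Q=Q_V=Q'_V$, the module $V$ lies in the essential micro-support.\qed

\specialsection*{Part III. Satake Compactifications}

\section{The Basic Lemma for Regular Factors}\label{sectBasic}

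\subsection{}\label{ssectAdapted}
Let $X^*$ be a Satake compactification in the sense of \cite[\S21]{S1}, defined by a
representation $\sigma$. For each $P$ there is an almost direct product
$L_P=\widetilde L_{P,h}L_{P,\ell}$, and correspondingly
$D_P=D_{P,h}\times D_{P,\ell}$. Here $D_{P,h}$ covers the stratum $F_{P^\dagger}$ of
$X^*$ onto which $X_P$ maps.

Suppose $V|_{M_P}$ is conjugate self-contragredient. Let $\mu$ be the highest weight
of $V$ with respect to a fundamental Cartan subalgebra of $\mathfrak l_P$ and a
positive system stable under the Cartan involution. Then $D_{P,\ell}(V)$ denotes the
symmetric space of the centralizer $L_{P,\ell}(\mu)$ modulo $A_P$, with the positive
system chosen to maximize its dimension \cite[\S\S10.2, 25.1]{S1}.

The representation $\sigma$ defines a Satake compactification of the symmetric space
of each noncompact simple factor $H$ of $G(\RR)$. We say that $E$ is \emph{adapted}
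to $\sigma$ if each such $H$ satisfies one of the following:
\begin{enumerate}
\item the symmetric space of $H$ and all its real boundary components are
equal-rank;
\item the highest weight of $E$ is not orthogonal to any root of $H$.
\end{enumerate}

\begin{lem}\label{lemBasic}
Let $G$ be semisimple and equal-rank, and let $E$ be adapted to $\sigma$. Let $V$ be
a constituent of $H^l(\n_P;E)$ such that $V|_{M_P}$ is conjugate self-contragredient.
If $\pm(\xi_V+\rho)$ is dominant on $\sa_P$, then
\[
\pm(\dim\n_P-2l)\ge\dim\sa_P+\dim D_{P,\ell}(V).
\]
\end{lem}

\begin{proof}
The Lie algebra of $L_{P,\ell}$ is an ideal of $\mathfrak l_P$ that contains the
center. So it is the direct sum of its intersections with the simple factors $H$.
Let $d_H$ be the dimension of the noncompact part of the Lie algebra of
$L_{P,\ell}(\mu)\cap H$, split center included. The right side of the inequality is
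$\sum_Hd_H$. The left side is $\sum_H s_H$, where
\[
s_H=\pm\sum_\g\sgn(\Lambda,\g)
\]
and $\g$ runs over the roots of $\n_P$ that belong to $H$. We prove that
$s_H\ge d_H$ for each $H$. For compact $H$ both numbers are zero.

\emph{Case \textup{(i)}.} By \eqref{eqnCSC}, $\Lambda$ and $\nu$ agree on the
$\RR$-split center of $\mathfrak l_P$. So the hypotheses of the lemma pass to $H$ and
its parabolic $\RR$-subgroup $P\cap H$. The inequality $s_H\ge d_H$ is then
\cite[Corollary 25.4]{S1}, which is the present lemma for a compactification whose
real boundary components are all equal-rank. That corollary is stated for parabolic
$\QQ$-subgroups. To apply it, give $H$ a $\QQ$-structure whose $\QQ$-rank equals its
real rank.

\emph{Case \textup{(ii)}.} Let $\beta$ be a simple root of $L_P$ that belongs to
$H$. Since $w^{-1}\beta$ is a positive root of $H$,
\begin{equation}\label{eqnRegular}
\langle\mu,\beta^\vee\rangle=\langle\lambda+\rho,w^{-1}\beta^\vee\rangle-1\ge1 .
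\end{equation}
(This familiar fact also underlies the vanishing theorems of \cite{LS} and
\cite{S4}.) So the centralizer of $\mu$ in $L_P\cap H$ is a Cartan subgroup. Write
its Lie algebra as $\mathfrak t\oplus\mathfrak s$, with $\mathfrak t$ compact and
$\mathfrak s$ split. Then $d_H\le\dim\mathfrak s$.

We count real roots as in \cite{B} and \cite[\S25.2]{S1}. With our choice of positive
system, $\tau$ acts on roots as complex conjugation. So the roots of $H$ fixed by
$\tau$ are the roots of the centralizer $\mathfrak z$ of $\mathfrak t$. Since $H$ is
equal-rank, $\mathfrak t$ lies in a compact Cartan subalgebra, and that subalgebra
contains the center of $\mathfrak z$. Hence the center meets $\mathfrak s$ trivially,
and the roots of $\mathfrak z$ span $\mathfrak s^*$. None of them is a root of $L_P$,
because our Cartan subalgebra is fundamental for $L_P$. So $\n_P$ has at least
$\dim\mathfrak s$ real roots belonging to $H$.

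By \S\ref{ssectE} and the dominance hypothesis, each $\tau$-orbit contributes a
nonnegative amount to $s_H$, and each real root contributes $1$. Thus
$s_H\ge\dim\mathfrak s\ge d_H$.
\end{proof}

\section{Application: the Conjecture of Rapoport and Goresky--MacPherson}
\label{sectRapoport}

\begin{thm}\label{thmRapoport}
Let $X^*$ be a Satake compactification all of whose strata, including $X$, are
equal-rank. Let $E$ be an irreducible algebraic $G$-module adapted to $\sigma$. For
either middle perversity $p$ and either middle weight profile $\eta$, there are
natural isomorphisms
\[
\pi_*\IpC(\Xhat;\EE)\cong\IpC(X^*;\EE)\cong\pi_*\WnC(\Xhat;\EE).
\]
\end{thm}

We use the following consequence of Saper's vanishing and functoriality theorems
\cite[Theorem 10.4, \S\S22.7--22.8, \S23]{S1}. It is assembled at the start of the
proof of \cite[Theorem 26.1]{S1}. It requires only that the strata be equal-rank.

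\begin{prop}\label{propChain}
Suppose all strata of $X^*$ are equal-rank. Let $\M$ be a bounded
$\mathscr L$-module with $\mS(\M)=\{E\}$, in degree $0$. Let $x$ lie in a proper
stratum $F_R$, and suppose that $H^j(i_x^*\pi_*\M)\ne0$ \textup(resp.\
$H^j(i_x^!\pi_*\M)\ne0$\textup). Then there are parabolic $\QQ$-subgroups
$P=P_0<\dots<P_N=G$ with $P^\dagger=R$, and irreducible $L_{P_i}$-modules $V_i$ with
$V_N=E$, such that the following hold.
\begin{enumerate}
\item $V_i$ is a constituent of $H^{l_i}(\n_{P_i}^{P_{i+1}};V_{i+1})$, and
$V_i|_{M_{P_i}}$ is conjugate self-contragredient. The weight $\xi_{V_i}+\rho$ is
dominant \textup(resp.\ antidominant\textup) on $\sa_{P_i}^{P_{i+1}}$.
\item $N_{P_i}^{P_{i+1}}$ lies in $G_i=\widetilde L_{P_{i+1},h}$. If $P'_i$ is the
parabolic subgroup of $G_i$ determined by $P_i$, then
\[
\dim D_{P_i,\ell}(V_i)=\dim D_{P'_i,\ell}(V_i)+\dim D_{P_{i+1},\ell}(V_{i+1}).
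\]
\item We have
\begin{align*}
j&\le\tfrac12\bigl(\dim D_{P,\ell}+\dim D_{P,\ell}(V_0)\bigr)+\textstyle\sum l_i\\
\text{\textup(resp.\ }\ j&\ge\tfrac12\bigl(\dim D_{P,\ell}-\dim D_{P,\ell}(V_0)\bigr)
+\textstyle\sum l_i+N+\dim F_R\text{\textup).}
\end{align*}
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{thmRapoport}}
We first show that the $\QQ$-root system has no component of type $D$, $E$, or $F$.
In such a component some simple root $\al$ is not orthogonal to the restricted
highest weight of $\sigma$. It has a neighbor $\al'$ such that $\{\al,\al'\}$ is of
type $A_2$. This pair is $\sigma$-connected, so some stratum of $X^*$ belongs to a
group with $\QQ$-root system $A_2$. But in an equal-rank group the opposition
involution equals $c^*$, and so it acts trivially on the simple $\QQ$-roots. This is
false for $A_2$.

Let $\M$ be $\IpC(E)$ or $\WnC(E)$. By Theorem~\ref{thmPurity} and
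\cite[Theorem 16.3]{S1}, every element of $\mS(\M)$ comes from a fundamental $w$.
Since $G$ is equal-rank, the count in Lemma~\ref{lemBasic} shows that $\n_P$ has a
real root whenever $P\ne G$. By \S\ref{ssectE}, no $w\in W_P$ is then fundamental.
Hence $\mS(\M)=\{E\}$, in degree $0$, and Proposition~\ref{propChain} applies.

Each $G_i$ is semisimple and equal-rank. We claim that the irreducible type of
$V_{i+1}|_{G_i}$ is adapted to the induced Satake compactification. A noncompact
simple factor of $G_i(\RR)$ lies in a simple factor $H$ of $G(\RR)$. If $H$ satisfies
\S\ref{ssectAdapted}(i), so does this factor, because its real boundary components
are factors of real boundary components for $H$. If $H$ satisfies
\S\ref{ssectAdapted}(ii), so does this factor, by repeated use of
\eqref{eqnRegular}.

Apply Lemma~\ref{lemBasic} to each $P'_i\subset G_i$ and sum over $i$. Since
$D_{G,\ell}$ is a point, Proposition~\ref{propChain}(ii) gives
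\[
\pm\bigl(\dim\n_P-2\textstyle\sum l_i\bigr)\ge\dim\sa_P^G+\dim D_{P,\ell}(V_0),
\]
with the upper sign for $i_x^*$ and the lower sign for $i_x^!$. Now
$\codim F_R=\dim D_{P,\ell}+\dim\n_P+\dim\sa_P^G$. So
Proposition~\ref{propChain}(iii) becomes
\begin{align*}
j&\le\tfrac12\codim F_R-\dim\sa_P^G<\tfrac12\codim F_R,\\
\text{resp.}\quad j&\ge\tfrac12\codim F_R+\dim F_R+N>\tfrac12\codim F_R+\dim F_R .
\end{align*}

Equal-rank symmetric spaces have even dimension, so $\codim F_R$ is even. The two
inequalities are therefore the support and cosupport conditions for middle
intersection cohomology. The complex $\pi_*\M$ is constructible and restricts to
$\EE$ on $X$, as in \cite[\S27]{S1}. The axiomatic characterization of \cite{GM2}
identifies it with $\IpC(X^*;\EE)$.\qed

\subsection{An example}\label{ssectExample}
Let $F=\QQ(\sqrt2)$. Let $q$ be the sum of a hyperbolic plane and a quadratic form in
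nine variables with signatures $(9,0)$ and $(5,4)$ at the two real places. Then
$G=\Res_{F/\QQ}\SO(q)$ has $\QQ$-rank one, and
\[
G(\RR)=\SO(10,1)\times\SO(6,5).
\]
This group is equal-rank, and $\dim X=40$.

Let $\sigma$ be the tensor product of the two standard representations. It is defined
over $\QQ$, so it yields a Satake compactification $X^*$ \cite[Theorem 8]{S2}. The
proper strata of $X^*$ are points. The real boundary components for the first factor
are points. Those for the second factor include
$\operatorname{SL}_3(\RR)/\SO(3)$, which is not equal-rank. Thus
Theorem~\ref{thmRapoport} applies to every $E_1\boxtimes E_2$ in which $E_2$ has
regular highest weight.

Now take $E=\CC$, and let $\Gamma\subset G(\RR)^0$ be neat. The fiber of $\pi$ over a
cusp is the compact manifold $X_P$. Its dimension is $20+1$, the last direction
coming from the units of $F$. It is orientable, because $X$ is orientable and
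$\Gamma\cap P$ acts on $\n_P$ with determinant $1$. The complex $i_P^*\IpC(\CC)$ is
the direct sum of its cohomology modules, and $H^0(\n_P;\CC)=\CC$ is one of them. So
the stalk of $\pi_*\IpC(\Xhat;\CC)$ at the cusp contains
$H^{21}(X_P;\CC)\ne0$. But the stalk of $\IpC(X^*;\CC)$ vanishes in degrees at least
$20$.

Hence the hypothesis on $E$ in Theorem~\ref{thmRapoport} cannot be dropped. It also
follows that this $X^*$ is not covered by \cite[Theorem 27.1]{S1} for any other
choice of $\sigma$.

\begin{thebibliography}{GHM}

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[B]{B} A.~Borel, \emph{A vanishing theorem in relative Lie algebra
cohomology}, Algebraic Groups (Utrecht, 1986), Lecture Notes in Math.\ 1271,
Springer, 1987.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres
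4--6, Hermann, 1968.

\bibitem[GHM]{GHM} M.~Goresky, G.~Harder, and R.~MacPherson, \emph{Weighted
cohomology}, Invent.\ Math.\ \textbf{116} (1994), 139--213.

\bibitem[GM1]{GM2} M.~Goresky and R.~MacPherson, \emph{Intersection homology II},
Invent.\ Math.\ \textbf{72} (1983), 77--129.

\bibitem[GM2]{GM} M.~Goresky and R.~MacPherson, \emph{Weighted cohomology of Satake
compactifications}, preprint, 1988.

\bibitem[LS]{LS} J.-S.~Li and J.~Schwermer, \emph{On the Eisenstein cohomology of
arithmetic groups}, Duke Math.\ J.\ \textbf{123} (2004), 141--169.

\bibitem[MS]{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative
Algebra}, Graduate Texts in Math.\ 227, Springer, 2005.

\bibitem[R]{R} M.~Rapoport, \emph{On the shape of the contribution of a fixed point
on the boundary: the case of $\QQ$-rank one}, with an appendix by L.~Saper and
M.~Stern, The Zeta Functions of Picard Modular Surfaces, CRM, Montr\'eal, 1992.

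\bibitem[S1]{S1} L.~Saper, \emph{$\mathscr L$-modules and micro-support},
arXiv:math/0112251.

\bibitem[S2]{S2} L.~Saper, \emph{Geometric rationality of equal-rank Satake
compactifications}, arXiv:math/0211138.

\bibitem[S3]{S3} L.~Saper, \emph{$\mathscr L$-modules are mixed}, arXiv:2604.07719.

\bibitem[S4]{S4} L.~Saper, \emph{$\mathscr L$-modules and the conjecture of Rapoport
and Goresky--MacPherson}, Ast\'erisque \textbf{298} (2005), 319--334.

\bibitem[T]{T} J.~Tits, \emph{Classification of algebraic semisimple groups}, Proc.\
Sympos.\ Pure Math.\ \textbf{9} (1966), 33--62.

\bibitem[Y]{Y} K.~Yanagawa, \emph{Stanley--Reisner rings, sheaves, and
Poincar\'e--Verdier duality}, arXiv:math/0301030.

\bibitem[Z]{Z} S.~Zucker, \emph{$L_2$-cohomology and intersection homology of locally
symmetric varieties, II}, Compositio Math.\ \textbf{59} (1986), 339--398.

\end{thebibliography}
\end{document}
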